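\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,microtype}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{reminder}[theorem]{Reminder}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\modf}{mod}
\newcommand{\id}{\mathrm{id}}
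\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathsf F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\title[The telescope conjecture over complete intersections]{The telescope conjecture for modules over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Telescope conjecture, cotorsion pairs, complete intersections, cohomology operators, resolving subcategories}
\subjclass[2020]{13D07 (primary), 13C60, 13D09, 13H10, 16E30}

\begin{document}

\begin{abstract}
We prove the telescope conjecture for module categories over every commutative Noetherian ring that is locally a complete intersection. More precisely, a hereditary cotorsion pair over such a ring has finite type as soon as its right class is closed under direct limits. It follows that these cotorsion pairs are parametrized by the resolving subcategories of finitely generated modules.
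\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{What is known}

The telescope conjecture asks whether a localization that is compatible with colimits is determined by small objects. Krause and Solberg \cite{KS} formulated a version for modules over Artin algebras, and Angeleri H\"ugel, \v{S}aroch and Trlifaj \cite{AST} took it up for arbitrary rings. This \emph{telescope conjecture for module categories} predicts that a hereditary cotorsion pair $(\cA,\cB)$ with both classes closed under direct limits has finite type. Over a Noetherian ring, finite type means that $\cB$ is the $\Ext$-orthogonal of a set of finitely generated modules.

\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} proved the statement with countably presented modules in place of finitely generated ones. Finite type is known when the modules in $\cA$ have finite projective dimension \cite{BS}. It is also known when the ring is Noetherian and the modules in $\cB$ have finite injective dimension \cite{AST}. This covers regular rings of finite Krull dimension. For Artin algebras with vanishing transfinite radical, see \cite{Sto}.

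A singular commutative ring has cotorsion pairs that satisfy neither bound. The closest result in this direction is due to Stevenson \cite{Ste}. He proved the triangulated telescope conjecture for the big singularity category of a ring that is locally a hypersurface, and of a quotient of a regular local ring by a regular sequence. In terms of modules, this concerns the case where $\cB$ is thick. A general pair mixes the two kinds of behavior. For instance, over $R=k[x,y,z]/(x^2,y^2)$, the pair generated by $R/(x)$ and $R/(z)$ satisfies neither bound, and its right class is not thick.

\subsection{What we do}

We prove the conjecture for all locally complete intersection rings. We make no claim about other rings.

\subsubsection{Main result}

No bound on the Krull dimension is needed. The local rings need not be quotients of regular rings, which is a real distinction by \cite{HJ}. The hypothesis on $\cA$ can also be dropped.

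\begin{theorem}\label{thm:main}
Let $R$ be a commutative Noetherian ring that is locally a complete intersection. Let $(\cA,\cB)$ be a hereditary cotorsion pair of $R$-modules such that $\cB$ is closed under direct limits, or merely under unions of well-ordered chains. Then
\[
\cB=(\cA\cap\modf R)^{\perp}.
\]
If $\cA$ is closed under direct limits too, then $\cA=\varinjlim(\cA\cap\modf R)$.
\end{theorem}

We deduce this from a statement about $\Tor$.

\begin{theorem}\label{thm:tor}
Let $R$ be as in Theorem~\ref{thm:main}, and let $\cD$ be any class of $R$-modules. The following are equivalent:
\begin{enumerate}
\item $\cD^\top$ is closed under products;
\item $\cD^\top=\cS^\top$ for a set $\cS$ of finitely generated modules.
\end{enumerate}
\end{theorem}

When the modules in $\cD$ have finite flat dimension, this is known over every commutative Noetherian ring; see \cite{APST,HHL}.

\subsubsection{Classification}

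\begin{corollary}\label{cor:bijection}
Let $R$ be as in Theorem~\ref{thm:main}. The assignment $\cS\mapsto({}^\perp(\cS^\perp),\cS^\perp)$ is a bijection between
\begin{enumerate}
\item resolving subcategories of $\modf R$, and
\item hereditary cotorsion pairs whose right class is closed under direct limits.
\end{enumerate}
\end{corollary}

The description of resolving subcategories by Dao and Takahashi \cite{DT} therefore applies to all of these cotorsion pairs.

\subsubsection{Overview of the proof}

As in \cite{DT}, we separate a depth condition from a condition on singularities. There are three steps.

In \S\ref{sec:support}, we express the vanishing of $\Tor$ between arbitrary modules through depth and through a support defined over each completed local ring. This step adapts familiar techniques.

In \S\ref{sec:products}, we show that a product of modules concentrated at one point can detect a prescribed generization of that point.

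In \S\ref{sec:finite}, we build the required finitely generated modules by repeatedly taking cones of self-maps. Cohomology operators would be the natural self-maps, but they exist only after completion at one prime. We replace them by morphisms defined over $R$ which agree with an operator modulo that prime and kill a chosen cohomology class. A Noetherian induction shows that the process stops.

\subsection*{Notation}

Rings are commutative and Noetherian. A local ring is a \textbf{complete intersection} if its completion is the quotient of a regular local ring by a regular sequence. A ring is \textbf{lci} if its localizations at all primes are complete intersections.

Complexes are graded homologically, and $\sup X=\sup\{i\mid H_i(X)\neq0\}$. A complex is \textbf{bounded} if its homology is. We write $\modf R$ for the finitely generated modules, and $D^b_f(R)$ for the bounded complexes with finitely generated homology. Two bounded complexes are \textbf{transverse}, written $X\pitchfork Y$, if $X\Lt_RY$ is bounded.

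\section{Preliminaries}

\subsection{Cotorsion pairs}

For a class $\mathcal X$ of $R$-modules, set
\begin{align*}
\mathcal X^\perp&=\{Y\mid \Ext^i_R(X,Y)=0\text{ for all }X\in\mathcal X,\ i>0\},\\
\mathcal X^\top&=\{Y\mid \Tor_i^R(X,Y)=0\text{ for all }X\in\mathcal X,\ i>0\},
\end{align*}
and define ${}^\perp\mathcal X$ symmetrically. A \textbf{hereditary cotorsion pair} is a pair $(\cA,\cB)$ with $\cA={}^\perp\cB$ and $\cB=\cA^\perp$. A subcategory of $\modf R$ is \textbf{resolving} if it contains $R$ and is closed under summands, extensions and kernels of epimorphisms. A class of modules is \textbf{definable} if it is closed under products, direct limits and pure submodules.

Write $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. Then $\Ext^i_R(X,Y^+)\cong\Tor_i^R(X,Y)^+$. If $X$ is finitely generated, then also $\Tor_i^R(X,Y^+)\cong\Ext^i_R(X,Y)^+$.

\begin{reminder}\label{rem:cotorsion}
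We use the following results.
\begin{enumerate}
\item If $(\cA,\cB)$ is a hereditary cotorsion pair and $\cB$ is closed under unions of well-ordered chains, then $\cB$ is definable \cite[Theorem 3.5]{SS}.
\item If $\cB$ is definable, then so is $\{C\mid C^+\in\cB\}$. Moreover, $B\in\cB$ if and only if $B^{++}\in\cB$ \cite[\S3.4]{Pre}.
\item If $\cS\subseteq\modf R$ is resolving, then $(\cS^\top)^\top$ is the class $\varinjlim\cS$ of direct limits of modules from $\cS$ \cite[Theorem 2.3]{AT}.
\end{enumerate}
\end{reminder}

\subsection{Depth}

For a bounded complex $X$ over a local ring $(R,\fm,k)$, put
\[
\depth X=\inf\{i\mid\Ext^i_R(k,X)\ne0\}\in\mathbb Z\cup\{\infty\}.
\]
The depth of a localization $X_\fp$ is always taken over $R_\fp$.

\begin{reminder}\label{rem:depth}
The following hold without finite generation; see \cite{FI}.
\begin{enumerate}
\item If $K$ is the Koszul complex on $e$ generators of $\fm$, then $\depth X=e-\sup(K\otimes_RX)$. In particular, $X$ and $\widehat R\otimes_RX$ have the same depth.
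\item One has $\depth X\geq-\sup X$. Equality holds if $\fm$ is associated to the top homology module of $X$.
\item Let $R$ be any ring, $M$ a module, and $\mathbf a$ a finite generating set of a prime $\fp$. Then Koszul cohomology satisfies
\[
\inf\{i\mid H^i(\mathbf a;M)\ne0\}=\inf\{\depth M_\fq\mid\fq\supseteq\fp\}.
\]
\end{enumerate}
\end{reminder}

\subsection{Gorenstein rings}\label{sec:gorenstein}

An lci ring $R$ is Gorenstein, and we need two consequences. First, injective modules over its local rings have finite flat dimension. Second, $\Ext^i_R(N,R)=0$ for $i\gg0$ whenever $N\in\modf R$. The latter holds even in infinite Krull dimension \cite{Got}.

Given $N\in D^b_f(R)$, choose a bounded below resolution $F$ by finitely generated projectives. Put $N^\natural=\operatorname{coker}(F_{n+1}\to F_n)$ for some $n\gg0$. There is a triangle $F_{<n}\to N\to N^\natural[n]\to$ whose first term is perfect. Hence $N$ and $N^\natural$ are transverse to the same complexes, and this remains so after localization. For $n$ large enough we have $\Ext^{>0}_R(N^\natural,R)=0$, so that
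\begin{equation}\label{eq:mcm}
\depth N^\natural_\fp\geq\dim R_\fp\qquad\text{for all }\fp\in\Spec R.
\end{equation}

\subsection{Cohomology operators}\label{sec:operators}

\begin{setup}\label{setup:ci}
Let $(Q,\fn,k)$ be a regular local ring, let $f_1,\dots,f_c\in\fn^2$ be a regular sequence, and let $R=Q/(f_1,\dots,f_c)$. Put
\[
S=Q[\chi_1,\dots,\chi_c],\qquad A=R[\chi_1,\dots,\chi_c],
\]
with each $\chi_i$ in homological degree $-2$. Let $\Gamma$ be the graded $Q$-dual of $S$. Let $\PP=\Proj A$, and let $\PP_0=\Proj k[\chi_1,\dots,\chi_c]$ be its closed fiber.

We regard points of $\PP$ as homogeneous primes of $S$. Localization at such a point $x$ means homogeneous localization, and $\kappa(x)=S_x/xS_x$ is the graded residue field. For a graded $A$-module $H$, put $\Supp H=\{x\in\PP\mid H_x\neq0\}$. This set is empty exactly when $H$ is \textbf{$\chi$-torsion}, that is, when every element is killed by a power of $(\chi_1,\dots,\chi_c)$.
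\end{setup}

Let $E=Q\langle\xi_1,\dots,\xi_c\mid\partial\xi_i=f_i\rangle$ be the Koszul dg algebra, which is quasi-isomorphic to $R$. A \textbf{model} of a bounded $R$-complex $X$ is a dg $E$-module $P$ that is isomorphic to $X$ in $D(E)$, is projective over $Q$ in each degree, and is zero in all but finitely many degrees. Since $Q$ is regular, a sufficiently high soft truncation of a semifree resolution is a model. If $X\in D^b_f(R)$, we take $P$ finitely generated over $Q$. Define
\[
\F^{\pm}(P)=\Big(S\otimes_QP,\ \ \partial\pm\sum_i\chi_i\xi_i\Big).
\]
The square of this operator is multiplication by $\pm\sum_i\chi_if_i$; compare \cite{BW}.

\begin{reminder}\label{rem:operators}
We recall the universal resolutions of Avramov and Buchweitz \cite[\S\S2--3]{AB1}. The module $E\otimes_Q\Gamma\otimes_QP$, with the tensor product differential twisted by $\sum_i\chi_i(\xi_i^P-\xi_i^E)$, is a semiprojective resolution of $P$ over $E$. If $P$ and $P'$ are models of $X$ and $Y$, it gives
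\begin{align}
X\Lt_RY&\simeq\Gamma\otimes_S\big(\F^+(P)\otimes_S\F^-(P')\big),\label{eq:tor}\\
\Ext^*_R(X,Y)&\cong H\big(\Hom_S(\F^+(P),\F^+(P'))\big).\label{eq:ext}
\end{align}
The resulting action of $A$ on $\Ext^*_R(X,Y)$ is central, in the sense that composition is $A$-bilinear. If $X,Y\in D^b_f(R)$, then $\Ext^*_R(X,Y)$ is finitely generated over $A$. This is Gulliksen's theorem \cite{Gul}, and it is visible from \eqref{eq:ext}.
\end{reminder}

\section{Supports of bounded complexes}\label{sec:support}

Here we put support varieties and the depth formula in the form that we need. For finitely generated modules, the results go back to \cite{AB2,HW}. For related statements about arbitrary modules, see \cite{AI,BIK,CJ,Ste}.

\subsection{Quotients of regular rings}

We work in Setup~\ref{setup:ci}. Each $f_i$ vanishes in $\kappa(x)$, so $\F^+(P)\otimes_S\kappa(x)$ is a complex.

\begin{definition}
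For a bounded complex $X$ with model $P$, put
\[
V(X)=\{x\in\PP\mid H(\F^+(P)\otimes_S\kappa(x))\neq0\}.
\]
\end{definition}

This does not depend on the model. Any two models receive quasi-isomorphisms from a third, so it is enough to consider an acyclic model $P$. Let $h$ be a $Q$-linear contraction of $P$, and let $d$ be the differential of $\F^+(P)\otimes_S\kappa(x)$. Then $dh+hd$ is the identity plus a nilpotent operator, so this complex is acyclic.

Using $\F^-$ gives the same set, because $\chi_i\mapsto-\chi_i$ fixes every homogeneous prime.

\begin{example}\label{ex:k}
We have $V(k)=\PP_0$. Indeed, the Koszul complex on a minimal generating set of $\fn$ is a model of $k$. As $f_i\in\fn^2$, the $\xi_i$ can be made to act by matrices with entries in $\fn$. The differential then vanishes over $\kappa(x)$ for $x\in\PP_0$. If $x\notin\PP_0$, the model is contractible after localizing at $x\cap Q$, and the preceding argument applies.
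\end{example}

\begin{lemma}\label{lem:small-support}
Let $G$ be a dg $S$-module whose underlying graded module is flat and whose homology is killed by every $f_i$. Put $\sigma(G)=\{x\in\PP\mid H(G\otimes_S\kappa(x))\ne0\}$. Then $\sigma(G)\subseteq\Supp H(G)$, and every prime in $\Supp H(G)$ contains a prime in $\sigma(G)$. If $H(G)$ is finitely generated, the two sets are equal.
\end{lemma}

\begin{proof}
The ring $S_x$ is a Laurent polynomial ring over a regular local ring. Thus $xS_x$ is generated by a homogeneous regular sequence $\mathbf z$. By flatness, $G\otimes_S\kappa(x)$ is quasi-isomorphic to the Koszul complex $K(\mathbf z)\otimes G_x$, which is an iterated cone. It is acyclic if $G_x$ is.

Suppose $x$ is minimal in $\Supp H(G)$. Each member of $\mathbf z$ then acts locally nilpotently on $H(G)_x$, and on the homology of each successive cone. It has a nonzero kernel at every stage, so the Koszul complex is not acyclic. If $H(G)$ is finitely generated and $x$ is any point of its support, Nakayama's lemma gives a nonzero cokernel at every stage.
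\end{proof}

\begin{proposition}\label{prop:support}
Let $X$ and $Y$ be bounded complexes of $R$-modules.
\begin{enumerate}
\item One has $X\pitchfork Y$ if and only if $V(X)\cap V(Y)=\varnothing$. In that case,
\[
\depth(X\Lt_RY)=\depth X+\depth Y-\dim R.
\]
\item If $X\in D^b_f(R)$, then $V(X)\cap V(Y)\subseteq\Supp\Ext^*_R(X,Y)$, and every prime in the second set contains a prime in the first. In particular, $X\pitchfork Y$ if and only if $\Ext^*_R(X,Y)$ is $\chi$-torsion.
\item If $X,Y\in D^b_f(R)$, then $V(X)\cap V(Y)=\Supp\Ext^*_R(X,Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose models $P$ and $P'$. Put $G=\F^+(P)\otimes_S\F^-(P')$ and $T=\Gamma\otimes_SG$, so that $T\simeq X\Lt_RY$. The operator $\xi_i\otimes1$ is a null-homotopy for $f_i$ on $G$. The K\"unneth formula over $\kappa(x)$ gives $\sigma(G)=V(X)\cap V(Y)$. By Lemma~\ref{lem:small-support}, this set is empty exactly when $H(G)$ is $\chi$-torsion.

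Let $\check C$ be the \v{C}ech complex $S\to\bigoplus_iS[\chi_i^{-1}]\to\dots\to S[(\chi_1\cdots\chi_c)^{-1}]$. It is exact except at its last term, where the cokernel is $\Gamma[2c]$. Hence $\check C\otimes_SG\simeq T[c]$. If $H(G)$ is $\chi$-torsion, then each $G[\chi_i^{-1}]$ is acyclic, and we obtain
\begin{equation}\label{eq:GT}
G\simeq T[c].
\end{equation}
Since $G_i=0$ for $i\gg0$ and $T_i=0$ for $i\ll0$, the complex $T$ is bounded.

Conversely, suppose that $T$ is bounded. Let $K_n$ be the Koszul complex on $\chi_1^n,\dots,\chi_c^n$. It becomes contractible when any $\chi_i$ is inverted, so
\[
G/(\chi_1^n,\dots,\chi_c^n)G\simeq K_n\otimes_SG\simeq K_n\otimes_S\check C\otimes_SG\simeq K_n\otimes_ST[c].
\]
Fix $i$ and take $n\gg0$. The left side has $i$-th homology $H_i(G)$. The right side contains $T[c]$, and the quotient has a finite filtration by copies of $T[c-j(2n-1)]$ with $j\geq1$. These have homology only in degrees below $i$. Thus $H_i(G)\cong H_{i-c}(T)$ for every $i$. So $H(G)$ is bounded, and therefore $\chi$-torsion.

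For the depth formula, put $e=\dim Q$. Reminder~\ref{rem:depth}(1) gives $\depth X=e-\sup(k\otimes_QP)$, and likewise for $Y$ and $T$. Let $s=\sup(k\otimes_QP)+\sup(k\otimes_QP')$. Filter $k\otimes_QG$ by powers of $(\chi_1,\dots,\chi_c)$. The filtration is finite in each degree, and its $j$-th quotient is a sum of copies of $(k\otimes_QP\otimes_QP')[-2j]$. The zeroth quotient has supremum $s$, and all the others have supremum at most $s-2$. Hence $\sup(k\otimes_QG)=s$, also when $s=-\infty$. By \eqref{eq:GT},
\[
\depth T=e+c-s=\depth X+\depth Y-(e-c).
\]
This proves (1).

Now assume $X\in D^b_f(R)$, and let $G'=\Hom_S(\F^+(P),\F^+(P'))$. Since $P$ is finitely generated, forming $G'$ commutes with base change to $\kappa(x)$. Thus $\sigma(G')=V(X)\cap V(Y)$. Parts (2) and (3) follow from Lemma~\ref{lem:small-support} and Reminder~\ref{rem:operators}.
\end{proof}

\subsection{Arbitrary lci rings}

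\begin{convention}\label{conv}
For each complete intersection local ring $(R,\fm,k)$, fix a presentation of $\widehat R$ as in Setup~\ref{setup:ci}. For a bounded $R$-complex $X$, write
\[
\widehat X=\widehat R\otimes_RX,\qquad V(X)=V(\widehat X),\qquad V_0(X)=V(X)\cap\PP_0.
\]
By faithful flatness, Proposition~\ref{prop:support}(1) holds over $R$. If $N\in D^b_f(R)$, then Example~\ref{ex:k} and Proposition~\ref{prop:support}(3) give
\begin{equation}\label{eq:V0}
V_0(N)=\Supp\Ext^*_{\widehat R}(\widehat N,k).
\end{equation}
In particular, $V_0(N)$ is closed.
\end{convention}

\begin{corollary}\label{cor:sup}
Let $R$ be lci. If $X$ and $Y$ are bounded complexes with $X_\fp\pitchfork Y_\fp$ for every prime $\fp$, then
\begin{equation}\label{eq:sup}
\sup(X\Lt_RY)=\sup_\fp\,(\dim R_\fp-\depth X_\fp-\depth Y_\fp).
\end{equation}
Consequently:
\begin{enumerate}
\item if $R$ is local and $X\pitchfork Y$, then $\sup(X\Lt_RY)\leq\dim R+\sup X+\sup Y$;
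\item modules $M$ and $D$ satisfy $\Tor^R_{>0}(M,D)=0$ if and only if, for every $\fp$,
\[
M_\fp\pitchfork D_\fp\qquad\text{and}\qquad\depth M_\fp+\depth D_\fp\geq\dim R_\fp.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Put $T=X\Lt_RY$. By Proposition~\ref{prop:support}(1), the right side of \eqref{eq:sup} is $\sup_\fp(-\depth T_\fp)$. This is at most $\sup T$ by Reminder~\ref{rem:depth}(2).

Suppose $H_i(T)_\fq\neq0$. Then $s=\sup T_\fq$ is finite and at least $i$. For a prime $\fp$ associated to $H_s(T_\fq)$, the same reminder gives $\depth T_\fp=-s$. This proves \eqref{eq:sup}, and (1) and (2) follow.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $(R,\fm)$ be a local lci ring, and let $X$ and $Y$ be bounded complexes. If $X_\fp\pitchfork Y_\fp$ for every $\fp\neq\fm$ and $V_0(X)\cap V_0(Y)=\varnothing$, then $X\pitchfork Y$.
\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex on $e$ generators of $\fm$. Lift these generators to $Q$. Tensoring a model of $\widehat X$ with their Koszul complex gives a model of $K\otimes_R\widehat X$, from which we read off $V(K\otimes_RX)=V_0(X)$. So $K\otimes_RT$ is bounded, where $T=X\Lt_RY$.

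By Corollary~\ref{cor:sup}(1), there is an integer $b$ such that $H_i(T)$ is supported at $\fm$ for all $i>b$. Let $T'=\tau_{>b}T$. Then $K\otimes_RT'$ is bounded as well. Elements of $\fm$ act locally nilpotently on $H(T')$. Taking kernels one generator at a time, we see that $H_i(T')\ne0$ implies $H_{i+e}(K\otimes_RT')\ne0$. Hence $T'$ is bounded, and so is $T$.
\end{proof}

\section{Products and generization}\label{sec:products}

We now study how supports grow under infinite products. The tool is a Koszul object, as in \cite{BIK}, with exponents chosen so that a given morphism survives.

\begin{lemma}\label{lem:koszul}
In Setup~\ref{setup:ci}, let $X,Y\in D^b_f(R)$ and $x\in\PP$. Let $\varphi\in\Ext^*_R(X,Y)$ be homogeneous and nonzero after localization at $x$. There is a morphism $\alpha\colon Y\to Y'$ in $D^b_f(R)$ such that $\alpha\varphi$ is nonzero at $x$ and $V(Y')=\overline{\{x\}}$.
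\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ be homogeneous generators of the ideal $x$ of $A$. By Krull's intersection theorem, there is an $n\geq 1$ with $\varphi\notin g_1^n\Ext^*_R(X,Y)_x$. Let $Y\to Y_1$ be the map to the cone of $g_1^n$ acting on $Y$. The induced map $\Ext^*_R(X,Y)\to\Ext^*_R(X,Y_1)$ has kernel $g_1^n\Ext^*_R(X,Y)$. So the image of $\varphi$ is nonzero at $x$. The long exact sequence also shows that $g_1^{2n}$ kills $\Ext^*_R(-,Y_1)$.

Repeat this with $g_2,\dots,g_r$ to obtain $Y'$. If a power of $g_i$ kills $\Ext^*_R(-,Y_j)$, then its square kills $\Ext^*_R(-,Y_{j+1})$. Thus a power of $x$ kills $\Ext^*_R(Y',Y')$. On the other hand, $\id_{Y'}$ is nonzero at $x$, because $\alpha\varphi$ is. Proposition~\ref{prop:support}(3) gives $V(Y')=\overline{\{x\}}$.
\end{proof}

\begin{definition}
Let $R$ be a complete intersection local ring and $y\in\PP_0$. A bounded complex $Z$ is \textbf{concentrated at $y$} if $X\pitchfork Z$ for every bounded complex $X$ with $y\notin V(X)$.
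\end{definition}

\begin{proposition}\label{prop:products}
Let $R$ be a complete intersection local ring and $y\in\PP_0$.
\begin{enumerate}
\item There is a bounded $R$-complex $L$ such that, for every bounded $X$, one has $X\pitchfork L$ if and only if $y\notin V(X)$.
\item Let $N\in D^b_f(R)$, let $Y$ be bounded, and suppose that $y$ contains a prime $x\in V(N)\cap V(Y)$. Then there is a family of $R$-modules, each concentrated at $y$, whose product is not transverse to $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first enlarge the ring so that $y$ becomes a closed point. After renumbering, $\chi_c\notin y$. The substitution $\chi_i\mapsto t_i$ for $i<c$ and $\chi_c\mapsto1$ takes $y$ to a prime of $Q[t_1,\dots,t_{c-1}]$. Let $(Q',\fn',k')$ be the localization at that prime, and put $R'=Q'/(f_1,\dots,f_c)$. This is again an instance of Setup~\ref{setup:ci}, whose objects we mark with a prime. The maps $R\to\widehat R\to R'$ are flat and local. The closed point
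\[
y'=(\fn',\ \chi_1-t_1\chi_c,\ \dots,\ \chi_{c-1}-t_{c-1}\chi_c)\in\PP'
\]
lies over $y$.

If $P$ is a model of $\widehat X$, then $Q'\otimes_QP$ is a model of $R'\otimes_RX$. Extensions of graded fields are faithfully flat, so $V'(R'\otimes_RX)$ is the inverse image of $V(X)$ under $\pi\colon\PP'\to\PP$. Let $Z$ be a bounded $R'$-complex. Since $X\Lt_RZ\simeq(R'\otimes_RX)\Lt_{R'}Z$, Proposition~\ref{prop:support}(1) gives
\begin{equation}\label{eq:base-change}
X\pitchfork Z\text{ over }R\iff V(X)\cap\pi(V'(Z))=\varnothing.
\end{equation}

(1) By Example~\ref{ex:k} and Proposition~\ref{prop:support}(3), $\id_{k'}$ is nonzero at $y'$. Lemma~\ref{lem:koszul} gives $L\in D^b_f(R')$ with $V'(L)=\{y'\}$. Now use \eqref{eq:base-change}.

(2) As $\pi$ is flat, there is a prime $x'\subseteq y'$ over $x$. It lies in $V'(R'\otimes_RN)$, so the identity of $R'\otimes_RN$ is nonzero at $x'$. Lemma~\ref{lem:koszul} gives $W\in D^b_f(R')$ with $V'(W)=\overline{\{x'\}}$. Put $s=\sup W$.

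Let $g\in A'$ be a homogeneous element outside $x'$. Then $g\cdot\id_W$ is nonzero at $x'$, and hence at $y'$. A second application of Lemma~\ref{lem:koszul} gives $\alpha_g\colon W\to X_g$ such that $V'(X_g)=\{y'\}$ and $g\alpha_g$ is nonzero at $y'$. Since $\chi_c\notin y'$,
\begin{equation}\label{eq:nonzero}
g\chi_c^n\alpha_g\neq0\qquad\text{for all }n\geq0.
\end{equation}

Next we replace $X_g$ by a module, and move the class to a degree that does not depend on $g$. Let $I$ be an injective resolution of $X_g$ over $R'$, indexed cohomologically, with $I^i=0$ for $i\ll0$. Choose $n$ so large that $I$ is exact in degrees greater than $b=2n-s$. Let $Z_g$ be the module of cocycles in $I^b$. There is a triangle
\[
Z_g[-b]\longrightarrow X_g\longrightarrow I^{<b}\longrightarrow.
\]
The complex $I^{<b}$ has finite flat dimension over $R'$, and hence over $R$. The complex $X_g$ is concentrated at $y$ by \eqref{eq:base-change}. Therefore $Z_g$ is concentrated at $y$.

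For $i<b$ we have $\Ext^{2n}_{R'}(W,I^i[-i])=\Hom_{R'}(H_{2n-i}(W),I^i)=0$. Thus $\Ext^{2n}_{R'}(W,I^{<b})=0$, and $\chi_c^n\alpha_g$ lifts to a class
\[
e_g\in\Ext^{2n}_{R'}(W,Z_g[-b])=\Ext^s_{R'}(W,Z_g).
\]
By \eqref{eq:nonzero}, $ge_g\ne0$.

Let $Z=\prod_gZ_g$, and let $e=(e_g)_g\in\Ext^s_{R'}(W,Z)$. No homogeneous element outside $x'$ kills $e$, so $x'\in\Supp\Ext^*_{R'}(W,Z)$. By Proposition~\ref{prop:support}(2), $x'$ contains a prime of $V'(W)\cap V'(Z)$. Every prime of $V'(W)$ contains $x'$, so $x'\in V'(Z)$. Since $\pi(x')=x\in V(Y)$, \eqref{eq:base-change} shows that $Z$ is not transverse to $Y$.
\end{proof}

\section{Finite type}\label{sec:finite}

We now prove the results stated in the introduction. The two conditions in Corollary~\ref{cor:sup}(2) are handled separately.

\begin{setup}\label{setup:class}
Let $R$ be lci. Let $\cD$ be a class of $R$-modules such that $\cC=\cD^\top$ is closed under products. Put $\cS=\cC^\top\cap\modf R$. The class $\cC$ contains $R$ and is closed under syzygies, and $\cS$ is resolving.
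\end{setup}

\begin{lemma}\label{lem:yoke}
In Setup~\ref{setup:class}, let $n\geq0$. Let $(Z_\lambda)$ be a family of modules with $\Tor^R_{>n}(Z_\lambda,D)=0$ for all $\lambda$ and all $D\in\cD$. Then $Z=\prod_\lambda Z_\lambda$ fits into an exact sequence
\[
0\to C\to F_{n-1}\to\dots\to F_0\to Z\to0
\]
with $C\in\cC$ and every $F_i$ flat. In particular, $\Tor^R_{>n}(Z,D)=0$ for all $D\in\cD$.
\end{lemma}

\begin{proof}
The $n$-th syzygy in a free resolution of $Z_\lambda$ lies in $\cC$. Take the product of the truncated resolutions. Products of flat modules are flat because $R$ is Noetherian.
\end{proof}

\subsection{The depth condition}

The next argument follows the treatment of cotilting classes by Koszul complexes and order-preserving functions; compare \cite{APST,HHL}.

\begin{proposition}\label{prop:depth}
In Setup~\ref{setup:class}, let $M\in\cS^\top$ and $D\in\cD$. Then $\depth M_\fp+\depth D_\fp\geq\dim R_\fp$ for every prime $\fp$.
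\end{proposition}

\begin{proof}
Define
\[
\delta(\fp)=\max\big(\{0\}\cup\{\dim R_\fp-\depth D'_\fp\mid D'\in\cD\}\big).
\]
We must show that $\depth M_\fp\geq\delta(\fp)$.

Let $I(\fp)$ be the injective hull of $R/\fp$. Its localizations have finite flat dimension. Its depth is $0$ at $\fp$ and $\infty$ at every other prime. By \eqref{eq:sup}, $\delta(\fp)$ is therefore the least $n\geq0$ such that $\Tor^R_{>n}(I(\fp),D')=0$ for all $D'\in\cD$. If $\fp\subseteq\fq$, then $I(\fp)$ is a summand of a product of copies of $I(\fq)$, since the latter is an injective cogenerator over $R_\fq$. Lemma~\ref{lem:yoke} gives $\delta(\fp)\leq\delta(\fq)$.

Fix $\fp$, put $j=\delta(\fp)$, and choose a finite generating set $\mathbf a$ of $\fp$. For $C\in\cC$ and $\fq\supseteq\fp$, Corollary~\ref{cor:sup}(2) gives $\depth C_\fq\geq\delta(\fq)\geq j$. By Reminder~\ref{rem:depth}(3),
\[
H^i(\mathbf a;C)=0\qquad\text{for all }i<j\text{ and }C\in\cC.
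\]
This applies to $C=R$. Hence the initial part $0\to K^0\to\dots\to K^j$ of the cohomological Koszul complex is a free resolution of a finitely generated module $N$. It satisfies $\Tor_i^R(N,-)\cong H^{j-i}(\mathbf a;-)$ for $i>0$, so $N\in\cS$. Since $M\in\cS^\top$, we get $H^i(\mathbf a;M)=0$ for $i<j$. Thus $\depth M_\fp\geq j$.
\end{proof}

\subsection{The transversality condition}

For $N\in D^b_f(R)$, define
\[
B(N)=\{\fp\in\Spec R\mid N_\fp\text{ is not transverse to }C_\fp\text{ for some }C\in\cC\}.
\]

\begin{lemma}\label{lem:closed}
In Setup~\ref{setup:class}, the set $B(N)$ is closed. If it is empty, then $N^\natural\in\cS$.
\end{lemma}

\begin{proof}
By \eqref{eq:mcm} and Corollary~\ref{cor:sup}(2), we have $\fp\notin B(N)$ if and only if $\Tor^R_{>0}(N^\natural,C)_\fp=0$ for all $C\in\cC$. This proves the second claim. As $\cC$ is closed under syzygies, it suffices to test $\Tor_1$.

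Let $\mathfrak a$ be the ideal of elements that kill $\Tor_1^R(N^\natural,C)$ for every $C\in\cC$. Every prime in $B(N)$ contains $\mathfrak a$. For each $r\notin\mathfrak a$, choose $C_r\in\cC$ and $u_r\in\Tor_1^R(N^\natural,C_r)$ with $ru_r\neq0$. The functor $\Tor_1^R(N^\natural,-)$ preserves products. So $(u_r)_r$ is an element of $\Tor_1^R(N^\natural,\prod_rC_r)$ whose annihilator is $\mathfrak a$. Since $\prod_rC_r\in\cC$, every prime containing $\mathfrak a$ lies in $B(N)$.
\end{proof}

\begin{proposition}\label{prop:witness}
In Setup~\ref{setup:class}, let $\fq$ be a prime and $L$ a bounded complex of $R_\fq$-modules. Suppose that, over $R$, the complex $L$ is transverse to every module in $\cC$ but not to $R/\fq$. Then some module in $\cS$ is not transverse to $L$.
\end{proposition}

\begin{proof}
Let $\cN$ consist of those $N\in D^b_f(R)$ that are not transverse to $L$ and whose homology is supported on primes containing $\fq$. It contains $R/\fq$. By Lemma~\ref{lem:closed}, it suffices to find $N\in\cN$ with $B(N)=\varnothing$.

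Let $B$ be minimal among the closed sets $B(N)$ with $N\in\cN$, and suppose that $B\neq\varnothing$. Choose a prime $\fm$ minimal in $B$. Then $\fq\subseteq\fm$, so $L$ is a complex of $R_\fm$-modules. From now on, supports and hats refer to the local ring $R_\fm$, and $k$ is its residue field. Among the $N\in\cN$ with $B(N)=B$, choose one for which the closed set $V_0(N_\fm)$ is minimal.

There is a module $C\in\cC$ such that $N_\fm$ is not transverse to $C_\fm$. The two are transverse at every smaller prime, by the choice of $\fm$. Lemma~\ref{lem:detect} provides a point
\[
y\in V_0(N_\fm)\cap V_0(C_\fm).
\]
Put $H=\Ext^*_{R_\fm}(N_\fm,L)$. By flat base change,
\[
\widehat H=\widehat{R_\fm}\otimes_{R_\fm}H\cong\Ext^*_{\widehat{R_\fm}}(\widehat{N_\fm},\widehat L),
\]
which is a graded module over the ring $A$ of cohomology operators.

\smallskip
\emph{Step 1: $\widehat H_y=0$.}
Otherwise, Proposition~\ref{prop:support}(2) shows that $y$ contains a prime of $V(N_\fm)\cap V(L)$. Proposition~\ref{prop:products}(2) then gives $R_\fm$-modules $Z_\lambda$, concentrated at $y$, whose product $Z$ is not transverse to $L$.

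Let $D\in\cD$. Since $D_\fm\pitchfork C_\fm$, we have $y\notin V(D_\fm)$, and so $D_\fm\pitchfork Z_\lambda$. Corollary~\ref{cor:sup}(1) gives
\[
\Tor_i^R(Z_\lambda,D)=\Tor_i^{R_\fm}(Z_\lambda,D_\fm)=0\qquad\text{for }i>\dim R_\fm.
\]
By Lemma~\ref{lem:yoke}, $Z$ has a finite resolution by flat modules and one module from $\cC$. All of these are transverse to $L$. Hence $Z\Lt_RL\simeq Z\Lt_{R_\fm}L$ is bounded, a contradiction.

\smallskip
\emph{Step 2: approximating an operator.}
As $N\in\cN$, the module $\widehat H$ is not $\chi$-torsion. It is generated by $H$ over $\widehat{R_\fm}$, so there is a homogeneous $h\in H$ whose image $\widehat h$ is not $\chi$-torsion. By Step 1, $g\widehat h=0$ for some homogeneous $g\in A$ outside $y$. Let $j$ be the cohomological degree of $g$, and put
\[
J=\{\psi\in\Ext^j_{R_\fm}(N_\fm,N_\fm)\mid h\psi=0\}.
\]
By flatness, $\widehat J$ is the kernel of composition with $\widehat h$, so $g\cdot\id\in\widehat J$. Since $\widehat J=J+\fm\widehat J$, there is a $\psi\in J$ with
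\begin{equation}\label{eq:approx}
\widehat\psi-g\cdot\id\in\fm\,\Ext^j_{\widehat{R_\fm}}(\widehat{N_\fm},\widehat{N_\fm}).
\end{equation}
After multiplying $\psi$ and $g$ by an element of $R\smallsetminus\fm$, we may assume that $\psi$ comes from $\Ext^j_R(N,N)$. Complete it to a triangle in $D^b_f(R)$,
\[
N[-j]\xrightarrow{\ \psi\ }N\longrightarrow N'\longrightarrow.
\]

\smallskip
\emph{Step 3: $N'$ contradicts the choice of $N$.}
Because $h\psi=0$, the class $h$ extends to $h'\in\Ext^*_{R_\fm}(N'_\fm,L)$. Restriction along $N\to N'$ is $A$-linear after base change, and it sends $\widehat{h'}$ to $\widehat h$. Thus $\widehat{h'}$ is not $\chi$-torsion, and $N'$ is not transverse to $L$ by Proposition~\ref{prop:support}(2). The triangle now shows that $N'\in\cN$ and $B(N')\subseteq B$. By minimality, $B(N')=B$.

The ideal $\fm$ kills $\Ext^*_{\widehat{R_\fm}}(\widehat{N_\fm},k)$. By \eqref{eq:approx}, $\psi$ acts on this module as multiplication by $g$, which is invertible at $y$. The long exact sequence and \eqref{eq:V0} give
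\[
V_0(N'_\fm)\subseteq V_0(N_\fm)\smallsetminus\{y\}.
\]
This contradicts the minimality of $V_0(N_\fm)$. Hence $B=\varnothing$.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
If $N$ is finitely generated, then $\Tor_i^R(N,-)$ preserves products. So (2) implies (1).

Assume (1), and use Setup~\ref{setup:class}. By definition, $\cC\subseteq\cS^\top$. Let $M\in\cS^\top$ and $D\in\cD$. We must show that $\Tor^R_{>0}(M,D)=0$. By Corollary~\ref{cor:sup}(2) and Proposition~\ref{prop:depth}, it remains to check that $M_\fq\pitchfork D_\fq$ for every prime $\fq$.

Suppose this fails, and take $\fq$ minimal among the primes where it does. Lemma~\ref{lem:detect} gives a point $x\in V_0(M_\fq)\cap V_0(D_\fq)$. Let $L$ be the $R_\fq$-complex attached to $x$ by Proposition~\ref{prop:products}(1). For a bounded $R$-complex $X$, we then have
\[
X\pitchfork L\iff x\notin V(X_\fq).
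\]
Every $C\in\cC$ satisfies $C_\fq\pitchfork D_\fq$, so $x\notin V(C_\fq)$ and $C\pitchfork L$. By Example~\ref{ex:k}, $R/\fq$ is not transverse to $L$. Proposition~\ref{prop:witness} therefore gives $N\in\cS$ with $x\in V(N_\fq)$. But $x\in V(M_\fq)$, so $N_\fq$ is not transverse to $M_\fq$. This contradicts $M\in\cS^\top$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Reminder~\ref{rem:cotorsion}(1), $\cB$ is definable. The class
\[
\cC=\{C\mid C^+\in\cB\}=\cA^\top
\]
is then definable by Reminder~\ref{rem:cotorsion}(2), so it is closed under products. The proof of Theorem~\ref{thm:tor} gives $\cC=\cS^\top$ for the resolving subcategory $\cS=\cC^\top\cap\modf R$. For any module $Y$,
\[
Y\in\cB\iff Y^{++}\in\cB\iff Y^+\in\cS^\top\iff Y\in\cS^\perp.
\]
Thus $\cB=\cS^\perp$. In particular $\cS\subseteq\cA$, and $\cB=(\cA\cap\modf R)^\perp$.

Finally, Reminder~\ref{rem:cotorsion}(3) gives $\cA\subseteq\cC^\top=\varinjlim\cS$. If $\cA$ is closed under direct limits, it follows that $\cA=\varinjlim(\cA\cap\modf R)$.
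\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bijection}]
For $N\in\modf R$, the functors $\Ext^i_R(N,-)$ preserve direct limits, so the assignment is well defined. It is surjective by Theorem~\ref{thm:main}.

For injectivity, let $\cS$ be resolving and let $N\in{}^\perp(\cS^\perp)$ be finitely generated. If $C\in\cS^\top$, then $C^+\in\cS^\perp$, whence $\Tor^R_{>0}(N,C)=0$. So $N\in\varinjlim\cS$ by Reminder~\ref{rem:cotorsion}(3). Being finitely presented, $N$ is a summand of a module in $\cS$. Therefore $\cS={}^\perp(\cS^\perp)\cap\modf R$.
\end{proof}

\begin{thebibliography}{APST14}

\bibitem[APST14]{APST} L.~Angeleri H\"ugel, D.~Posp\'{\i}\v{s}il, J.~\v{S}\v{t}ov\'{\i}\v{c}ek, and J.~Trlifaj, \emph{Tilting, cotilting, and spectra of commutative noetherian rings}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem[A\v{S}T08]{AST} L.~Angeleri H\"ugel, J.~\v{S}aroch, and J.~Trlifaj, \emph{On the telescope conjecture for module categories}, J. Pure Appl. Algebra 212 (2008).

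\bibitem[AT04]{AT} L.~Angeleri H\"ugel and J.~Trlifaj, \emph{Direct limits of modules of finite projective dimension}, in: Rings, modules, algebras, and abelian groups, Dekker, 2004.

\bibitem[AB00a]{AB1} L.~L. Avramov and R.-O. Buchweitz, \emph{Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra 230 (2000).

\bibitem[AB00b]{AB2} L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000).

\bibitem[AI18]{AI} L.~L. Avramov and S.~B. Iyengar, \emph{Restricting homology to hypersurfaces}, arXiv:1803.06715.

\bibitem[B\v{S}07]{BS} S.~Bazzoni and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{All tilting modules are of finite type}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[BIK08]{BIK} D.~Benson, S.~B. Iyengar, and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

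\bibitem[BW15]{BW} J.~Burke and M.~E. Walker, \emph{Matrix factorizations in higher codimension}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[CJ15]{CJ} L.~W. Christensen and D.~A. Jorgensen, \emph{Vanishing of Tate homology and depth formulas over local rings}, J. Pure Appl. Algebra 219 (2015).

\bibitem[DT15]{DT} H.~Dao and R.~Takahashi, \emph{Classification of resolving subcategories and grade consistent functions}, Int. Math. Res. Not. (2015).

\bibitem[FI03]{FI} H.-B. Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. 331 (2003).

\bibitem[Got82]{Got} S.~Goto, \emph{Vanishing of $\Ext^i_A(M,A)$}, J. Math. Kyoto Univ. 22 (1982).

\bibitem[Gul74]{Gul} T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. 34 (1974).

\bibitem[HJ12]{HJ} R.~C. Heitmann and D.~A. Jorgensen, \emph{Are complete intersections complete intersections?}, J. Algebra 371 (2012).

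\bibitem[HHL24]{HHL} D.~Herbera, M.~Hrbek, and G.~Le Gros, \emph{Cotorsion pairs and Tor-pairs over commutative noetherian rings}, arXiv:2411.04514.

\bibitem[HW94]{HW} C.~Huneke and R.~Wiegand, \emph{Tensor products of modules and the rigidity of Tor}, Math. Ann. 299 (1994).

\bibitem[KS03]{KS} H.~Krause and \O.~Solberg, \emph{Applications of cotorsion pairs}, J. London Math. Soc. 68 (2003).

\bibitem[Pre09]{Pre} M.~Prest, \emph{Purity, spectra and localisation}, Cambridge University Press, 2009.

\bibitem[\v{S}\v{S}08]{SS} J.~\v{S}aroch and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{The countable Telescope Conjecture for module categories}, Adv. Math. 219 (2008), arXiv:0801.3936.

\bibitem[Ste14]{Ste} G.~Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. 150 (2014).

\bibitem[\v{S}\v{t}o10]{Sto} J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Telescope conjecture, idempotent ideals, and the transfinite radical}, Trans. Amer. Math. Soc. 362 (2010).

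\end{thebibliography}

\end{document}
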